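\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem*{Question}{Question}
\newtheorem*{PropertyU}{Property U}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mean}{\mathbf{m}}

\begin{document}
\title[Small primes and vanishing of Dirichlet series]{On small primes and vanishing of Dirichlet series with bounded periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11J72, 11N25}

\begin{abstract}
The criteria of Okada and Bharadwaj for the vanishing of $L(1,f)$, where $f$ has period $N$, involve every prime factor of $N$. We show that if $f$ is integer valued and $|f|\le B$, then for most $N$ only the primes up to $(2B)^u$ are needed. Uniformly in $B$, the excluded periods have lower and upper density $u^{-\delta+o(1)}$ with $\delta=0.086\ldots$, and the exact order is $u^{-\delta}(\log u)^{-3/2}$ when $2\le u\le 2B$. It follows that for such $f$ the theorem of Baker, Birch and Wirsing needs no condition on the support, for a proportion of periods of order exactly $1/\log 2B$. We also give sharp results on functions with values $\pm1$ and on Bharadwaj's Property U.
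\end{abstract}
\maketitle

\section{Introduction}
For a periodic arithmetic function $f$, put $L(s,f)=\sum_{n\ge1}f(n)n^{-s}$. The following problem goes back to Chowla.

\begin{Question}
For which non-zero rational valued functions $f$ of period $N$ is $L(1,f)=0$?
\end{Question}

Baker, Birch and Wirsing \cite{BBW} showed that there are none when $N$ is prime. For composite $N$ their theorem restricts the support of $f$.

\begin{Th}[\cite{BBW}]\label{TH:BBW}
If $f\neq0$ is rational valued, has period $N$ and vanishes at all $n$ with $1<(n,N)<N$, then the series $L(1,f)$ does not converge to $0$.
\end{Th}

For arbitrary support, Okada \cite{O1,O2} expressed the vanishing as a system of linear equations; see also \cite{ST}. The main theorem of Bharadwaj \cite[Theorem 4]{Bh} is an equivalent criterion, with one imprimitivity condition for each divisor of $N$ and one linear equation for each prime factor. Both systems couple all the prime factors of $N$, and both have non-zero solutions for every composite $N$. They are mostly applied to functions with small integer values, and the difficulty is to exploit this information.

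Let $\F(N,B)$ be the set of integer valued functions of period $N$ with $|f|\le B$. Our main results, Theorems \ref{TH:CRIT} and \ref{TH:MAIN}, remove the large primes from the criterion for $f\in\F(N,B)$, and determine how often this is possible. We first state three applications of the method.

Call $N$ \emph{$B$-rigid} if $f=0$ is the only $f\in\F(N,B)$ with $L(1,f)=0$. Primes are $B$-rigid by Theorem \ref{TH:BBW}. To our knowledge, no set of $B$-rigid numbers of positive density was known, even for $B=1$.

\begin{Th}\label{TH:RIGID}
For every integer $B\ge1$, the lower and upper densities of the $B$-rigid numbers are $\asymp 1/\log 2B$. For $u\ge2$, all but a proportion $O(u^{-1/2})$ of the integers with no prime factor up to $(2B)^u$ are $B$-rigid.
\end{Th}

Call $N$ a \emph{vanishing period} if $L(1,f)=0$ for some $f$ of period $N$ with values in $\{\pm1\}$. Tengely found that $36$ is a vanishing period, and Murty and Pathak excluded $N\equiv2\pmod 4$; see \cite[Section 5]{Bh}. Bharadwaj \cite[Theorem 3]{Bh} excluded $N=4p$ for odd primes $p$. That is the case $k=2$ of part (2) below.

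\begin{Th}\label{TH:SIGN}
Let $k\ge2$.
\begin{enumerate}
\item For $y\ge4^{k+1}$, the number $2^km$ is a vanishing period for at most a proportion $O(\sqrt{k/\log y})$ of the integers $m$ with no prime factor up to $y$.
\item If $p>2^{k-1}$ is prime, then $2^kp$ is not a vanishing period. If a prime $p$ with $5\le p<2^{k-1}$ divides a Fermat number, then $2^kp$ is a vanishing period.
\item For primes $7<p<q$, the number $4pq$ is a vanishing period if and only if $q=p+2$ and $p\equiv3\pmod4$.
\end{enumerate}
\end{Th}

An \emph{Erd\H{o}s function} of period $N>1$ is zero at the multiples of $N$ and $\pm1$ elsewhere. We consider only those for which $L(1,f)$ converges, which forces $N$ to be odd. Erd\H{o}s conjectured that $L(1,f)\ne0$. Murty and Saradha \cite{MS} proved this for $N\equiv3\pmod4$, and Chatterjee and Murty \cite{CM} for $82\%$ of the $N\equiv1\pmod 4$. Bharadwaj noticed that such proofs give a stronger conclusion.

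\begin{PropertyU}
$L(1,f)$ is not a rational linear combination of the numbers $\log p$ with $p\mid N$.
\end{PropertyU}

By \cite[Theorem 2]{Bh}, for squarefree $N$ and a prime $p>2^{\omega(N)}\prod_{q\mid N}(q^2+2q+2)$, an Erd\H{o}s function $g$ of period $pN$ has Property U provided that $n\mapsto g(pn)$ has it. We remove this proviso and lower the bound. Put $\rho(N)=\sum_{d\mid N}2^{\omega(d)}N/d$, which equals $\prod_{q\mid N}(q+2)$ for squarefree $N$.

\begin{Th}\label{TH:U}
For any $N$ and any prime $p>\rho(N)+1$, every Erd\H{o}s function of period $pN$ has Property U. For large $x$, the number of $N\le x$ for which some Erd\H{o}s function of period $N$ fails Property U is $\asymp x/\log x$.
\end{Th}

\subsection{A vanishing condition involving only the small primes}
\subsubsection{Definitions and notations for Theorems \ref{TH:CRIT} and \ref{TH:MAIN}}
\begin{enumerate}
\item $N_y$ is the largest divisor of $N$ whose prime factors are at most $y$. We write $\M(M)$ for the set of positive integers whose prime factors all divide $M$.
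\item $\mean(g)=\lim_{x\to\infty}x^{-1}\sum_{n\le x}g(n)$, and $\lambda_p(f)=\mean(fv_p)$, where $v_p$ is the $p$-adic valuation. Thus $N\lambda_p(f)=\sum_{a=1}^Nf(a)\epsilon(a,p)$, where $\epsilon(a,p)$ is $v_p(a)$ if $v_p(a)<v_p(N)$ and is $v_p(N)+1/(p-1)$ otherwise.
\item We say that $f$ satisfies $(S_M)$ if
\begin{equation}\tag{$S_M$}
\sum_{m\in\M(M)}\frac{f(mn)}{m}=0\qquad\text{for every $n\ge1$ coprime to $M$.}
\end{equation}
In particular, $(S_1)$ says that $f=0$.
\end{enumerate}

\begin{Def}
Let $\A_B(M)$ be the set of sums $\sum_{d\mid M}c_dM/d$ with $c_d\in\Z$ and $|c_d|\le2^{\omega(d)+1}B$. A prime factor $p$ of $N$ is \emph{$B$-dependent} if $p^2\mid N$, or if $p$ is a quotient of two elements of $\A_B(N_{p-1})$.
\end{Def}

\begin{Th}\label{TH:CRIT}
Let $f\in\F(N,B)$, and suppose that no prime factor $p>y$ of $N$ is $B$-dependent. Then $L(1,f)=0$ if and only if $f$ satisfies $(S_{N_y})$ and $\lambda_p(f)=0$ for all $p\mid N_y$.
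\end{Th}

Any rational valued $f$ lies in some $\F(N,B)$ after scaling, and the choice $y=N$ gives back Okada's criterion. For smaller $y$ the necessary condition is stronger. By Lemma \ref{LEM:FINITE}, it amounts to integer equations which involve at most $\tau(N_y^2)$ values of $f$ each, however large $N$ is.

Let $\mathcal E(B,y)$ be the set of $N$ for which the conclusion of Theorem \ref{TH:CRIT} fails for at least one $f\in\F(N,B)$. Put
\[
\delta=1-\frac{1+\log\log2}{\log2}=0.086071\ldots,\qquad \Phi(u)=u^{-\delta}(\log2u)^{-3/2}.
\]

\begin{Th}\label{TH:MAIN}
Uniformly for integers $B\ge1$ and $y=(2B)^u$ with $u\ge2$, the lower and upper densities of $\mathcal E(B,y)$ satisfy
\[
\Phi(u)\ll\underline{\mathrm d}\,\mathcal E(B,y)\le\overline{\mathrm d}\,\mathcal E(B,y)\ll\Phi(u)\Big(1+\frac{\log u}{\log2B}\Big)^{\delta}.
\]
\end{Th}

So the primes above $y$ can be discarded for a proportion of periods tending to $1$ if and only if $\log y/\log2B\to\infty$. The two bounds have the same order when $u\le2B$, and always agree up to a factor $O((\log u)^\delta)$.

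\subsection{New ingredients and relation to earlier work}
\begin{enumerate}
\item \textbf{Counting values.} Removing a prime $p$ leads to an equation $(p-\sigma_p)F=G$ between integer valued functions. Such an equation appears in \cite[Section 6]{Bh}, where $p$ is taken larger than the values of $F$ and $G$. We use instead that these values lie in a sparse set. This is in the spirit of the argument in \cite[Section 2]{Th}, which Thompson traces to Erd\H{o}s.
\item \textbf{Distribution of divisors.} The function $\Phi$ comes from Ford's theorem \cite{F} on integers with a divisor in an interval, which we use in the lower bound. Lemma \ref{LEM:MEAN} adapts his upper bound method to a fractional moment. In place of his order statistics we use two standard tools: the cycle lemma of Dvoretzky and Motzkin, and the splitting of a random walk at its minimum.
\item \textbf{Constructions.} The exceptions in Theorem \ref{TH:MAIN} come from the pigeonhole principle and a quadratic twist. Those in Theorem \ref{TH:U} come from the $\varphi$-practical numbers of \cite{Th}.
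\end{enumerate}

\subsection{Organisation of the paper}
Section \ref{SEC:PRELIM} collects known results, and Section \ref{SEC:CRIT} proves Theorem \ref{TH:CRIT}. We count dependent primes in Section \ref{SEC:COUNT} and prove Theorems \ref{TH:MAIN} and \ref{TH:RIGID} in Section \ref{SEC:MAIN}. Sections \ref{SEC:SIGN} and \ref{SEC:U} treat Theorems \ref{TH:SIGN} and \ref{TH:U}, and Section \ref{SEC:END} says what is left open.

\subsection{Notations}
The letters $p,q$ denote primes. A period need not be minimal, and the statement $L(1,f)=0$ includes convergence. We write $\tau(n)$, $\omega(n)$ and $P^+(n)$ for the number of divisors, the number of distinct prime factors and the largest prime factor of $n$. From Section \ref{SEC:CRIT} on, a \emph{unit} is a positive integer coprime to the period. A divisor $M$ of $N$ is \emph{unitary} if $(M,N/M)=1$. Bounds for a ``proportion'' refer to relative upper density. Implied constants are absolute.

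\section{Basic facts and known results}\label{SEC:PRELIM}
\subsection{Okada's criterion}
The next proposition is essentially due to Okada \cite{O2}; compare \cite{ST} and \cite[Section 2]{Bh}.

\begin{Prop}\label{PROP:OKADA}
Let $f$ be rational valued of period $N$. The series $L(1,f)$ converges to an element of $\sum_{p\mid N}\Q\log p$ if and only if $f$ satisfies $(S_N)$, and then $L(1,f)=-\sum_{p\mid N}\lambda_p(f)\log p$. Hence $L(1,f)=0$ if and only if $(S_N)$ holds and $\lambda_p(f)=0$ for all $p\mid N$.
\end{Prop}

\begin{proof}
For a reduced class $a$ modulo $N$, let $Z_a(s)=\sum_{n\equiv a}n^{-s}$ and $G_a(s)=\sum_{m\in\M(N)}f(am)m^{-s}$. The function $G_a$ is holomorphic for $\Re s>0$. Also $G_a(1)\in\Q$, because $f(am)$ is eventually periodic in each exponent of $m$. Put $g(a)=G_a(1)$ on the reduced classes and $g=0$ elsewhere. Then
\[
L(s,f)=L(s,g)+\sum_aZ_a(s)\big(G_a(s)-G_a(1)\big).
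\]
The last sum is holomorphic at $s=1$, with value $N^{-1}\sum_aG_a'(1)$. This equals $-\sum_{p\mid N}\lambda_p(f)\log p$, since the integers $mn$ with $n\equiv a\pmod N$ have density $1/(mN)$.

Now $(S_N)$ says that $g=0$. If $g\ne0$ and $L(1,g)$ converges, then $L(1,g)\neq0$ by Theorem \ref{TH:BBW}. Moreover $L(1,g)$ is an algebraic linear combination of logarithms of algebraic units, and by Baker's theorem a non-zero number of this form is not in $\sum_{p\mid N}\Q\log p$; see \cite[Proposition 1 and Lemma 1]{Bh}.
\end{proof}

\subsection{Results on divisors}
Besides Mertens' estimates and the usual upper bound sieve, we use the following.
\begin{enumerate}
\item[(F)] \cite[Theorem 1(v)]{F}. If $Q\ge2$, $j\ge1$ and $Q^j\ge100$, the integers with a divisor in $(Q^j,Q^{j+1}]$ have density $\asymp\Phi(j)$.
\item[(D)] \cite[Theorem 1]{Sa}. Put $t(1)=1$ and $t(n)=\max_{p\mid n}p/n_{p-1}$ for $n>1$. By \cite[Lemma 2.2]{Te}, this is the largest ratio of consecutive divisors of $n$. For $x\ge t\ge2$, the number of $n\le x$ with $t(n)\le t$ is $\asymp x\log t/\log x$, and so is the number of squarefree such $n$.
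\item[(P)] \cite[Lemma 4.1]{Th}. Call $M$ \emph{$\varphi$-practical} if each integer in $[1,M]$ equals $\sum_{d\in\mathcal D}\varphi(d)$ for some set $\mathcal D$ of divisors of $M$. Let $M$ be $\varphi$-practical and $p\nmid M$. Then $pM$ is $\varphi$-practical if $p\le M+2$, and all $p^aM$ are if $p\le M+1$.
\end{enumerate}

\section{Proof of Theorem \ref{TH:CRIT}}\label{SEC:CRIT}
On functions of period $N$, define $T_af(n)=f(an)$. These operators commute and depend only on $a$ modulo $N$. For $p^v\,\|\,N$, let $\sigma_p=T_{t_p}$, where $t_p$ is a unit with $t_p\equiv1\pmod{p^v}$ and $t_p\equiv p\pmod{N/p^v}$. Put $E_p=\sum_{j\ge0}p^{-j}T_p^j$. Since $\sigma_pT_p^v=T_p^{v+1}$, we have
\begin{equation}\label{EQ:DP}
D_p:=p^{v-1}(p-\sigma_p)E_p=p^v+\sum_{i=1}^vp^{v-i}T_p^{i-1}(T_p-\sigma_p).
\end{equation}
For a unitary divisor $M$ of $N$, put $E_M=\prod_{p\mid M}E_p$ and $D_M=\prod_{p\mid M}D_p$. The sum in $(S_M)$ is $E_Mf(n)$.

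We shall repeatedly use the following observation. If a set $X$ of positive integers is stable under multiplication by $t_p$, then
\begin{equation}\tag{O}\label{EQ:O}
(p-1)\max_X|F|\le\max_X|(p-\sigma_p)F|.
\end{equation}
To see this, evaluate at a point of $X$ where $|F|$ is largest.

\begin{Lemma}\label{LEM:FINITE}
Let $M$ be a unitary divisor of $N$.
\begin{enumerate}
\item We have $D_M=\sum_{d\mid M}(M/d)\Delta_d$, where $\Delta_d$ is a signed sum of $2^{\omega(d)}$ operators $T_a$ with $(a,N/M)=1$. The coefficients of $D_M$ add up to $M$.
\item $(S_M)$ holds if and only if $D_Mf$ vanishes at all integers coprime to $M$.
\item $(S_M)$ implies $(S_{M'})$ for every unitary divisor $M'$ of $N$ with $M\mid M'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), multiply out \eqref{EQ:DP}, with $\Delta_d=\prod_{p^i\|d}T_p^{i-1}(T_p-\sigma_p)$. Part (2) follows from \eqref{EQ:O}, applied once for each $p\mid M$. Part (3) follows from $E_{M'}=E_{M'/M}E_M$.
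\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:CRIT}]
\textbf{Sufficiency.} This part needs no hypothesis on $N$. Let $M=N_y$ and assume $(S_M)$. Then $(S_N)$ holds. For $p\mid N/M$, summing over reduced classes $a$, we have
\[
N\lambda_p(f)=\sum_{a}\sum_{m\in\M(N/M)}\frac{v_p(m)}{m}E_Mf(am)=0.
\]
Now apply Proposition \ref{PROP:OKADA}.

\textbf{Necessity.} By Proposition \ref{PROP:OKADA}, $f$ satisfies $(S_N)$ and $\lambda_p(f)=0$ for all $p\mid N$. We remove the prime factors $p>y$ in decreasing order. Each divides $N$ exactly once, so it suffices to show that $(S_{Mp})$ implies $(S_M)$ when $M=N_{p-1}$.

Put $F=D_Mf$. By Lemma \ref{LEM:FINITE}(2),
\[
pF(n)=F(t_pn)-F(pn)\qquad\text{whenever }(n,Mp)=1.
\]
By Lemma \ref{LEM:FINITE}(1), both $F(n)$ and the right hand side lie in $\A_B(M)$. As $p$ is not $B$-dependent, $F(n)=0$ for all such $n$. The same equation then gives $F(pn)=0$. Every multiple of $p$ coprime to $M$ is congruent modulo $N$ to some $pn$ with $(n,Mp)=1$. Hence $F$ vanishes at all integers coprime to $M$, which is $(S_M)$.
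\end{proof}

The sufficiency part shows that $N\in\mathcal E(B,y)$ exactly when some $f\in\F(N,B)$ has $L(1,f)=0$ and fails $(S_{N_y})$. By Lemma \ref{LEM:FINITE}(3), the set $\mathcal E(B,y)$ shrinks as $y$ grows.

\section{Counting dependent primes}\label{SEC:COUNT}
For $w\ge2$, put
\[
\ell(M;w)=\min\{\tau(M_1)\log(wM_0):\ M=M_0M_1,\ (M_0,M_1)=1\}.
\]

\begin{Lemma}\label{LEM:SIEVE}
Let $y\ge(2B)^2$, let $\mathcal S$ be a set of positive integers, and put $w(z)=5B\log z/\log2B$. The integers $N$ with $N_y\in\mathcal S$ which have a $B$-dependent prime factor $p>y$ have upper density
\[
\ll\sum_{z=y,y^2,y^4,\ldots}\frac1{\log z}\sum_{\substack{P^+(M)\le z^2\\ M_y\in\mathcal S}}\frac1M\Big(\frac{\ell(M;w(z))}{\log z}\Big)^{3/4}.
\]
\end{Lemma}

\begin{proof}
Let $M=M_0M_1$ with $(M_0,M_1)=1$. Every element of $\A_B(M)$ has the form $\sum_{e\mid M_1}C_eM_1/e$ with integers $|C_e|\le2B\tau(M_1)\rho(M_0)$. As $\rho$ is multiplicative and $\rho(q^v)\le3q^v-2\le q^{2v}$, we have $\rho(M_0)\le M_0^2$. Therefore
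\begin{equation}\label{EQ:SIZE}
|\A_B(M)|\le\big(5B\tau(M_1)M_0^2\big)^{\tau(M_1)}.
\end{equation}

Let $N\le x$ have a $B$-dependent prime factor $p>y$. Write $N=Mp^aR$, where $M=N_{p-1}$ and $p\nmid R$.

\textbf{The case $R=1$.} Apart from $o(x)$ values of $N$, we have $a=1$, $p>\exp((\log x)^{0.9})$ and $\tau(N)\le(\log x)^{0.8}$. This leaves at most $x\exp(-(\log x)^{0.9})$ values of $M$. By \eqref{EQ:SIZE} with $M_0=1$, each allows at most $|\A_B(M)|^2\le\exp(o((\log x)^{0.9}))$ primes $p$. So this case contributes $o(x)$.

\textbf{The case $R>1$.} Choose $z=y^{2^j}$ with $z<p\le z^2$. For given $M,p,a$, the sieve leaves $O(x/(Mp^a\log z))$ values of $R$. Put $\ell=\ell(M;w(z))$. It remains to show that, for given $M$ and $z$, the sum of $p^{-a}$ over the possible pairs $(p,a)$ is $O((\ell/\log z)^{3/4})$.

This sum is $O(1)$, so we may assume $\ell\le\frac18\log z$. A factorisation attaining $\ell$ then has $\tau(M_1)\le\log z/\log2B$, that is, $5B\tau(M_1)\le w(z)$. By \eqref{EQ:SIZE}, $|\A_B(M)|\le e^{2\ell}\le z^{1/4}$. So at most $z^{1/2}$ primes are possible with $a=1$, and they contribute at most $z^{-1/2}$. The pairs with $a\ge2$ contribute $O(1/z)$. Since $\ell\ge1$, both contributions are acceptable.
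\end{proof}

Let $k_1,k_2,\ldots$ be independent Poisson variables of mean $1$, and put $S_m=\sum_{l\le m}(k_l-1)$.

\begin{Lemma}\label{LEM:BALLOT}
Let $R=S$ or $R=-S$, and let $\frac12\le\xi\le\frac9{10}$. For $m\ge0$,
\[
\E\big[\xi^{R_m};\ R_l\ge-1\text{ for all }l\le m\big]\ll(m+1)^{-3/2}.
\]
\end{Lemma}

\begin{proof}
Both walks take the step $+1$ with probability at least $1/(2e)$. Placing two such steps in front, we get for $h\ge1$
\[
\PP\big(R_m=h-2,\ \min_{l\le m}R_l\ge-1\big)\ll\PP\big(R_{m+2}=h,\ \min_{1\le l\le m+2}R_l>0\big).
\]
A sequence of integers with sum $h$ has at most $h$ cyclic shifts whose partial sums are all positive. Indeed, if the shifts by $i_1<\dots<i_r$ have this property, then $R_{i_1}<\dots<R_{i_r}<R_{i_1}+h$. So the last probability is at most $\frac h{m+2}\PP(R_{m+2}=h)\ll h(m+2)^{-3/2}$. Multiply by $\xi^{h-2}$ and sum over $h$.
\end{proof}

\begin{Lemma}\label{LEM:MEAN}
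For $z\ge w\ge2$,
\[
\frac1{\log z}\sum_{P^+(M)\le z}\frac1{\varphi(M)}\Big(\frac{\ell(M;w)}{\log z}\Big)^{3/4}\ll\Phi\Big(\frac{\log z}{\log w}\Big).
\]
\end{Lemma}

\begin{proof}
\textbf{Blocks of primes.} Put $\theta=\log2$. Split the primes above $w$ into consecutive blocks $J_1,J_2,\ldots$, each as long as possible subject to $\sum_{q\in J_j}1/(q-1)\le\theta$. Let $w_0=w$ and $w_j=\max J_j$. The sum over $J_j$ is at least $\theta-1/w_j\ge\theta-1/3$. Mertens' estimate first gives $\sum_j1/w_j\ll1$, and then $\log w_j\asymp2^j\log w$. Let $n\ge0$ be least with $w_n\ge z$, so that $2^n\asymp\log z/\log w$.

Write $M=M'M''$, where $M'$ is the product of the primes $q>w$ with $q\,\|\,M$. For $1\le l\le n$, let $k_l$ be the number of prime factors of $M'$ in $J_{n+1-l}$, and define $S_i$ as above. For $0\le i\le n$, take $M_1$ to be the product of the $k_1+\dots+k_i$ largest prime factors of $M'$. This gives
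\[
\frac{\ell(M;w)}{\log z}\ll\frac{\log(wM'')}{\log w}\,2^{S_i}Y_i,\qquad Y_i=1+\sum_{i<l\le n}2^{i-l}k_l.
\]
The number $M''$ is a powerful number times a number with no prime factor above $w$. By Mertens' estimates,
\[
\sum_{M''}\frac1{\varphi(M'')}\,\frac{\log(wM'')}{\log w}\ll\log w.
\]
For given $k_1,\ldots,k_n$, the sum of $1/\varphi(M')$ is at most
\[
\prod_l\frac{\theta^{k_l}}{k_l!}=(e\theta)^n\theta^{S_n}\prod_l\frac{e^{-1}}{k_l!}.
\]
Since $e\theta=2^{1-\delta}$, it suffices to prove, for independent Poisson variables $k_l$, that
\begin{equation}\label{EQ:WALK}
\E\Big[\theta^{S_n}\min_{0\le i\le n}(2^{S_i}Y_i)^{3/4}\Big]\ll(n+1)^{-3/2}.
\end{equation}

\textbf{Splitting at the minimum.} Choose $i$ for which $S_i$ is least, and put $\xi=(2^{3/4}\theta)^{-1}=0.857\ldots$. By independence, the left side of \eqref{EQ:WALK} is at most
\[
\sum_{i=0}^n\E\big[\xi^{-S_i};\ S_l\ge S_i\ (l\le i)\big]\;\E\big[\theta^{S_n-S_i}Y_i;\ S_l\ge S_i\ (i\le l\le n)\big].
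\]
The first factor is $O((i+1)^{-3/2})$, by Lemma \ref{LEM:BALLOT} for the walk $R_l=S_{i-l}-S_i$. In the second, expand $Y_i$ and use the identity $\E[k_lX(k_l)]=\E[X(k_l+1)]$. Raising one step by $1$ raises each partial sum by at most $1$. So the second factor is at most
\[
2\,\E\big[\theta^{S_{n-i}};\ S_l\ge-1\ (l\le n-i)\big]\ll(n-i+1)^{-3/2}.
\]
Summing over $i$ proves \eqref{EQ:WALK}.
\end{proof}

We also need a bound in which $N_y$ is prescribed.

\begin{Prop}\label{PROP:LOCAL}
Let $M_*\ge1$ and $y=(2BM_*)^v$ with $v\ge2$. Among the integers $N$ with $N_y=M_*$, the proportion having a $B$-dependent prime factor $p>y$ is $O(v^{-1/2})$.
\end{Prop}

\begin{proof}
Apply Lemma \ref{LEM:SIEVE} with $\mathcal S=\{M_*\}$. For $z=y^{2^j}$, write $M=M_*M_1$, where the primes of $M_1$ lie in $(y,z^2]$. Put $u=\log y/\log2B$, so that $v\le u\ll\log y$. Then
\[
\frac{\ell(M;w(z))}{\log z}\le\tau(M_1)\frac{\log(5BM_*2^ju)}{2^j\log y}\ll\tau(M_1)(j+1)2^{-j}v^{-2/3}.
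\]
As $2^{3/4}<1.7$, an Euler product gives $\sum_{M_1}\tau(M_1)^{3/4}/M_1\ll2^{1.7j}$. The upper density in question is therefore
\[
\ll\frac{v^{-1/2}}{M_*\log y}\sum_{j\ge0}(j+1)2^{(1.7-1.75)j}\ll\frac{v^{-1/2}}{M_*\log y}.
\]
The integers with $N_y=M_*$ have density $\asymp1/(M_*\log y)$.
\end{proof}

\section{Proofs of Theorems \ref{TH:MAIN} and \ref{TH:RIGID}}\label{SEC:MAIN}
\begin{proof}[Proof of Theorem \ref{TH:MAIN}]
\textbf{The upper bound.} By Theorem \ref{TH:CRIT}, we may apply Lemma \ref{LEM:SIEVE} with no restriction on $N_y$. Let $z=y^{2^j}$ and $U=2^ju$, so that $w(z)=5BU\le z^2$. By Lemma \ref{LEM:MEAN}, with $z^2$ in place of $z$, the term belonging to $z$ is $O(\Phi(v))$, where
\[
v=\frac{2\log z}{\log w(z)}\asymp U\Big(1+\frac{\log U}{\log2B}\Big)^{-1}\gg\frac U{\log U}.
\]
Thus $\Phi(v)\ll(j+1)2^{-\delta j}\Phi(u)(1+\log u/\log2B)^\delta$, and we sum over $j\ge0$.

For the lower bound we may assume that $u$ exceeds a large absolute constant, because $\mathcal E(B,y)$ shrinks as $y$ grows.

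\textbf{Periods with well spread divisors.} Put $Q=2B$. Give each $M$ with $P^+(M)\le y$ the probability $M^{-1}\prod_{p\le y}(1-1/p)$, which is the density of the $N$ with $N_y=M$. Let $u\,\eta(M)$ be the number of integers $j\in[u/4,u/2]$ such that $M$ has a divisor in $I_j=(Q^j,Q^{j+1}]$. Then $0\le\eta\le1$. A divisor of $N$ in $I_j$ divides $N_y$, so (F) gives $\E\,\eta\gg\Phi(u)$.

If $M=M_0M_1$, the divisors of $M$ lie in the intervals $[e,eM_0]$ with $e\mid M_1$. Each of these meets at most $2+\log M_0/\log Q$ of the $I_j$. Hence $\eta(M)\le2\ell(M;Q)/\log y$, and Lemma \ref{LEM:MEAN} gives
\[
\E\big[\eta^{3/4}M/\varphi(M)\big]\ll\Phi(u).
\]
For $0<c<1$, let $\mathcal G$ be the set of $M$ with $\eta(M)\ge c$ and $\varphi(M)\ge cM$. Outside $\mathcal G$ we have $\eta\le c^{1/4}\eta^{3/4}M/\varphi(M)$. So $\E\,\eta\le\PP(\mathcal G)+O(c^{1/4}\Phi(u))$, and we can fix an absolute constant $c$ with $\PP(\mathcal G)\gg\Phi(u)$.

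\textbf{Many distinct sums.} Fix an integer $h$ with $2^{h-2}\ge1/c$, and let $M\in\mathcal G$. Take a divisor of $M$ from every $h$-th occupied interval $I_j$. We obtain divisors $d_1<\dots<d_r\le y$ with $r\ge cu/h$ and
\[
\varphi(d_{i+1})\ge cd_{i+1}\ge cQ^{h-1}d_i\ge(B+1)\varphi(d_i).
\]
The sums $\sum_ia_i\varphi(d_i)$ with integers $0\le a_i\le B$ are therefore distinct. They form a set $\mathcal C\subset[0,y^2)$ with $|\mathcal C|=(B+1)^r\ge y^{c/(2h)}$.

\textbf{The construction.} Fix an integer $K\ge1$ with $2^Kc/(2h)\ge2K+3$. Consider the integers $N$ such that
\begin{itemize}
\item $M=N_y$ lies in $\mathcal G$;
\item $N$ is divisible by a product $L$ of $K$ distinct primes from $(y,y^2]$;
\item $N$ has a prime factor $p_0\equiv1\pmod{8\prod_{q\le y^2}q}$.
\end{itemize}
The second condition is independent of the first. It has density $\gg1$, since the number of prime factors in $(y,y^2]$ tends in law to a Poisson variable of mean $\log2$. The third holds for almost all $N$, since the reciprocals of these primes have a divergent sum. So these $N$ have lower density $\gg\Phi(u)$. We show that they lie in $\mathcal E(B,y)$.

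There are at least $y^{2K+3}$ tuples $(C_e)_{e\mid L}$ with entries in $\mathcal C$, and the integers $\sum_eC_e\varphi(e)$ lie in $[0,y^{2K+2})$. So two tuples give the same sum. Subtracting them, we find integers $a(d)$ for $d\mid ML$, with $|a(d)|\le B$, and a divisor $e_0$ of $L$, such that
\begin{equation}\label{EQ:REL}
\sum_{d\mid ML}a(d)\varphi(d)=0,\qquad\sum_{d\mid M}a(de_0)\varphi(d)\ne0.
\end{equation}
Let $\psi$ be the Legendre symbol modulo $p_0$. By quadratic reciprocity, $\psi(q)=1$ for all $q\mid ML$. Define $f\in\F(N,B)$ by $f(n)=a\big(ML/(n,ML)\big)\psi(n)$. Then
\[
L(s,f)=L(s,\psi)\sum_{d\mid ML}a(d)\Big(\frac d{ML}\Big)^s\prod_{q\mid d}(1-q^{-s}),
\]
so $L(1,f)=0$ by \eqref{EQ:REL}. On the other hand, $L/e_0$ is coprime to $M$ and
\[
\sum_{m\in\M(M)}\frac{f(mL/e_0)}m=\frac1{\varphi(M)}\sum_{d\mid M}a(de_0)\varphi(d)\ne0.
\]
Thus $f$ fails $(S_{N_y})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:RIGID}]
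If $N_y=1$ and $N$ has no $B$-dependent prime factor, then $N$ is $B$-rigid by Theorem \ref{TH:CRIT}. So Proposition \ref{PROP:LOCAL} with $M_*=1$ gives the second assertion. Taking $u$ to be a large constant, we find that the lower density is $\gg1/\log2B$.

Conversely, let $N$ be composite with a prime factor $p\le B-1$. Choose $g\ne0$ in $\F(N/p,1)$ with mean zero. Then $(1-p^{1-s})L(s,g)$ vanishes at $s=1$, and its coefficients form a non-zero element of $\F(N,B)$. So the upper density is at most $\prod_{p\le B-1}(1-1/p)\ll1/\log2B$.
\end{proof}

\section{Proof of Theorem \ref{TH:SIGN} and two families of examples}\label{SEC:SIGN}
Let $\chi$ be the non-principal character modulo $4$. For a function $g$ of even period, $2\mean(g)$ is the average of $E_2g$ over the odd integers. If $p\,\|\,N$, then $\lambda_p(f)=\mean(T_pf)/(p-1)$. So for even $N$ and odd $p\,\|\,N$,
\begin{equation}\label{EQ:LAMBDA}
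\lambda_p(f)=0\iff E_2f\text{ has average $0$ on the odd multiples of }p.
\end{equation}

\begin{Lemma}\label{LEM:TWO}
Let $f$ have values in $\{\pm1\}$ and period $2^km$, with $m$ odd and $k\geq 1$. If $f$ satisfies $(S_{2^k})$, then $L(1,f)\ne0$.
\end{Lemma}

\begin{proof}
The condition forces $f(2^jn)=-f(n)$ for all odd $n$ and $j\ge1$. Taking $j=k$, we see that on odd integers $f(n)$ depends only on $n$ modulo $m$. Its average $\mu$ there is an odd integer divided by $m$. Hence $\lambda_2(f)=-\mu\sum_{j\ge1}j2^{-j-1}=-\mu\ne0$.
\end{proof}

Part (1) of Theorem \ref{TH:SIGN} follows from Theorem \ref{TH:CRIT}, Lemma \ref{LEM:TWO} and Proposition \ref{PROP:LOCAL} with $B=1$ and $M_*=2^k$.

\subsection{The periods $2^kp$}
\begin{proof}[Proof of Theorem \ref{TH:SIGN}(2)]
\textbf{Non-vanishing.} Let $f$ have values $\pm1$ and period $2^kp$, with $p$ odd and $L(1,f)=0$. Put $G=E_2f$. By $(S_N)$,
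\begin{equation}\label{EQ:G}
(p-\sigma_p)G=-T_pG\qquad\text{on the units.}
\end{equation}
If a unit $a$ is $1$ modulo $2^k$, then $(T_a-1)T_p=0$. So by \eqref{EQ:O}, $G(n)$ depends only on $n$ modulo $2^k$ when $n$ is a unit. By \eqref{EQ:LAMBDA} and \eqref{EQ:G}, $G$ has average $0$ on the units. It cannot vanish on all of them, since \eqref{EQ:G} would then give $(S_{2^k})$, contrary to Lemma \ref{LEM:TWO}.

Hence there is a unit $t\equiv1\pmod p$ such that $H=2^{k-3}(T_t-1)G$ is non-zero at some unit. Now
\[
H(n)=\sum_{i=0}^{k-2}2^{k-2-i}\,\frac{f(2^itn)-f(2^in)}2
\]
is an integer of absolute value at most $2^{k-1}-1$, and $H$ also satisfies \eqref{EQ:G}. By \eqref{EQ:O}, $p\le2^{k-1}$.

\textbf{Examples.} Let $p$ divide a Fermat number, with $5\le p<2^{k-1}$, and let $2^b\,\|\,p-1$. Then $b\ge2$, and $2$ lies in the subgroup of order $2^b$ of $(\Z/p\Z)^*$. This subgroup has odd index. So there is a function $\varepsilon:(\Z/p\Z)^*\to\{\pm1\}$, constant on its cosets, with sum $-2^b$.

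Each odd $\alpha$ with $|\alpha|<2^{k-1}$ has a unique expansion $\alpha=\sum_{i=0}^{k-2}s_i(\alpha)2^{k-2-i}$ with $s_i(\alpha)=\pm1$. The numbers $(1+s_i(\alpha))/2$ are the binary digits of $2^{k-2}+(\alpha-1)/2$. For odd $n$, define $f(2^in)$ by the table
\[
\begin{array}{c|ccc}
&0\le i\le k-2&i=k-1&i\ge k\\\hline
p\nmid n&s_i(\chi(n))&\varepsilon(n)&-\varepsilon(n)\\
p\mid n&s_i(1-(p-1)\chi(n))&-1&-1
\end{array}
\]
Then $f$ has period $N=2^kp$. For odd $n$, the number $2^{k-2}E_2f(n)$ equals $\chi(n)$ if $p\nmid n$, and $-(p-1)\chi(n)$ if $p\mid n$. As $\chi(p)=1$, condition $(S_N)$ holds. Also $\lambda_p(f)=0$ by \eqref{EQ:LAMBDA}.

It remains to compute $\lambda_2(f)$. We use $s_i(-\alpha)=-s_i(\alpha)$ and
\[
j2^{-j-1}-\sum_{i>j}i2^{-i-1}=-2^{-j}.
\]
On a non-zero class $a$ modulo $p$, the average of $fv_2$ is $-2^{1-k}\varepsilon(a)$. These averages add up to $2^{b+1-k}$. On the multiples of $p$ with $v_2=i\le k-2$, the average of $f$ is $(s_i(p)-s_i(p-2))/2$. Comparing binary digits, this is $0$ for $i<k-1-b$, is $1$ for $i=k-1-b$, and is $-1$ for larger $i$. So the average of $fv_2$ on the multiples of $p$ is $-2^{b+1-k}$. Thus $\lambda_2(f)=0$, and $L(1,f)=0$.
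\end{proof}

\subsection{The periods $4pq$}
Put $P=p-\chi(p)$ and $Q=q-\chi(q)$. For odd primes $p<q$ these are positive multiples of $4$, and $P=Q$ exactly when $q=p+2$ and $p\equiv3\pmod4$.

\begin{proof}[Proof of Theorem \ref{TH:SIGN}(3)]
Let $f$ have values $\pm1$ and period $N=4pq$, with $L(1,f)=0$. Choose $t\equiv3\pmod4$ with $t\equiv1\pmod{pq}$, so that $T_tT_2=T_2$. By \eqref{EQ:DP}, $D_2=(2-\sigma_2)(2+T_2)+T_4$. Put
\begin{align*}
H&=\tfrac12(1-T_t)E_2f=\tfrac12(1-T_t)f,\\
G&=\tfrac14(1+T_t)D_2f=\tfrac12\big((2-\sigma_2)(1+T_t+T_2)f+T_4f\big).
\end{align*}
Both are integer valued, with $|H|\le1$ and $|G|\le5$, and $D_2f=2G+2(2-\sigma_2)H$. On odd $n$, the values of $G$ and $\chi H$ depend only on $n$ modulo $pq$. By $(S_N)$, the functions $D_pD_qG$ and $D_pD_qH$ vanish on the units.

\textbf{Invariance.} Let $a\equiv1\pmod{4q}$ be a unit, and let $J$ be $(T_a-1)G$ or $(T_a-1)H$. Then $T_pJ=0$, so \eqref{EQ:O} gives $D_qJ=0$ on the units. This says that $(q-\sigma_q)J=-T_qJ$ there. As $|J|\le10<q-1$, a second use of \eqref{EQ:O} shows that $J$ and $T_qJ$ vanish on the units. Thus on the integers coprime to $2p$, the functions $G$ and $\chi H$ depend only on the class modulo $q$. For $H$ we have $|J|\le2<p-1$, so we may also exchange $p$ and $q$.

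\textbf{The function $G$.} By \eqref{EQ:LAMBDA}, $G$ has average $0$ on the odd multiples of $q$, that is, $(p-1)G(q)+G(pq)=0$. Hence $T_qD_pG=0$ on the units, and \eqref{EQ:O} gives $D_pG=0$ on the units. So $(p-\sigma_p)G=-T_pG$ on all integers coprime to $2p$. Since $p-1>5$, \eqref{EQ:O} shows that both $G$ and $T_pG$ vanish there. Thus $G=0$ on the odd integers.

\textbf{The function $H$.} For odd $n$ we have $H(n)=\chi(n)h((n,pq))$, where $h$ has values in $\{0,\pm1\}$. The equation $E_pE_qH(1)=0$ reads
\[
h(1)PQ+h(p)\chi(p)Q+h(q)\chi(q)P+h(pq)\chi(pq)=0.
\]
Reduction modulo $4$ gives $h(pq)=0$, and then $PQ>P+Q$ gives $h(1)=0$. If $P\ne Q$, then also $h(p)=h(q)=0$. In that case $D_2f$ vanishes on the odd integers, contrary to Lemma \ref{LEM:TWO}. Hence $P=Q$.

\textbf{Examples.} Let $q=p+2$ and $p\equiv3\pmod4$. At least one of the three non-principal real characters modulo $pq$ takes the value $1$ at $2$. Let $\varepsilon$ be this character on the reduced classes. Extend it by $\varepsilon(n)=1$ if $q\mid n$, and $\varepsilon(n)=-1$ if $(n,pq)=p$. Then $\varepsilon(2n)=\varepsilon(n)$ for all $n$. Define $f(n)$ by the table
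\[
\begin{array}{c|ccc}
&n\text{ odd}&n\equiv2\ (\mathrm{mod}\ 4)&4\mid n\\\hline
(n,pq)\in\{1,pq\}&\varepsilon(n)&-\varepsilon(n)&-\varepsilon(n)\\
(n,pq)\in\{p,q\}&\chi(n)&\varepsilon(n)&-\varepsilon(n)
\end{array}
\]
For odd $n$, $E_2f(n)$ is $0$ in the first row and $\chi(n)$ in the second. So $E_Nf(n)=\chi(n)(\chi(p)/P+\chi(q)/Q)=0$ on the units, and $\lambda_p(f)=\lambda_q(f)=0$ by \eqref{EQ:LAMBDA}. The average of $fv_2$ on a class $a$ modulo $pq$ is $-\varepsilon(a)$ in the first row and $-\varepsilon(a)/2$ in the second. Therefore
\[
-pq\,\lambda_2(f)=1+\tfrac12\big((p-1)-(q-1)\big)=0,
\]
and $L(1,f)=0$.
\end{proof}

\section{Proof of Theorem \ref{TH:U}}\label{SEC:U}
The case $M=1$ of the next lemma recovers Okada's condition $2\varphi(N)\le N$ from \cite{O1}.

\begin{Lemma}\label{LEM:CUT}
Suppose that an Erd\H{o}s function $f$ of period $N$ fails Property U. If $N=ML$ with $(M,L)=1$ and $L>1$, then $\rho(M)\big(L/\varphi(L)-1\big)\ge1$.
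\end{Lemma}

\begin{proof}
By Proposition \ref{PROP:OKADA}, $f$ satisfies $(S_N)$. So $F=D_Mf$ satisfies $\sum_{m\in\M(L)}F(m)/m=0$, and $|F|\le\rho(M)$. By Lemma \ref{LEM:FINITE}(1), $F(1)$ is an integer combination of values $f(a)$ with $(a,L)=1$. These values are $\pm1$, and the coefficients add up to the odd number $M$. Hence $|F(1)|\ge1$, while the other terms total at most $\rho(M)(L/\varphi(L)-1)$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:U}]
A prime $p>\rho(N)+1$ does not divide $N$, so the first assertion is the case $L=p$ of Lemma \ref{LEM:CUT}.

\textbf{Upper bound.} Suppose that Property U fails for some Erd\H{o}s function of period $N$. For $p\mid N$, apply Lemma \ref{LEM:CUT} with $M=N_{p-1}$. Since $\rho(M)\le M(M/\varphi(M))^2$ and $1-\varphi(L)/L\le\sum_{q\mid L}1/q$, we get
\[
\frac p{N_{p-1}}\le\Big(\frac N{\varphi(N)}\Big)^2\sum_{\substack{q\mid N\\q\ge p}}\frac pq\ll\Big(\frac N{\varphi(N)}\Big)^4+\sum_{\substack{qq'\mid N\\p<q<q'}}\frac{p^2}{qq'},
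\]
where $q'$ is also prime. Note that $(1-1/q)^{-4}\le1+30/q$. Define $W$ on squarefree integers by $W(d)=30^{\omega(d)}/d$, with $p^2/(qq')$ added when $d=pqq'$ and $p<q<q'$. Put $W=0$ elsewhere. Then
\[
t(N)\ll\sum_{d\mid N}W(d),\qquad\sum_d\frac{W(d)\log2d}d\ll1+\sum_p\frac1{p\log p}\ll1.
\]
If $d\mid N$, then $t(N/d)\le d\,t(N)$. So for $T\ge1$, the number of multiples $N\le x$ of $d$ with $t(N)\le2T$ is $\ll x\log(2Td)/(d\log x)$. This follows from (D) when $2Td^2\le x$, and is trivial otherwise. The number of failing $N\le x$ with $T<t(N)\le2T$ is therefore
\[
\ll\frac1T\sum_dW(d)\frac{x\log(2Td)}{d\log x}\ll\frac{\log2T}T\cdot\frac x{\log x}.
\]
Summing over $T=1,2,4,\ldots$ gives $O(x/\log x)$.

\textbf{Lower bound.} Let $N>1$ be $\varphi$-practical with $N\equiv1\pmod4$, and write $(N-1)/2=\sum_{d\in\mathcal D}\varphi(d)$. This number is even, and so is $\varphi(d)$ for every divisor $d>1$. Hence $1\notin\mathcal D$. For $N\nmid n$, put $f(n)=1$ if $N/(n,N)\in\mathcal D$, and $f(n)=-1$ otherwise. This defines an Erd\H{o}s function of mean zero, with $T_af=f$ for all units $a$. So $E_Nf$ is constant on the units, equal to $\mean(f)N/\varphi(N)=0$. By Proposition \ref{PROP:OKADA}, $f$ fails Property U.

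Now let $n$ be squarefree with $t(n)\le2$. Put $N=15\cdot7^a\prod_{p\mid n,\,p>7}p$, with $a\in\{2,3\}$ chosen so that $N\equiv1\pmod4$. Each prime $p>7$ dividing $n$ satisfies $p\le2n_{p-1}\le N_{p-1}$. So $N$ is $\varphi$-practical by (P). We have $N\le5145n$, and at most $16$ values of $n$ give the same $N$. By (D), there are $\gg x/\log x$ such $N\le x$.
\end{proof}

\section{Some further comments}\label{SEC:END}
\begin{itemize}
\item The constructions of Section \ref{SEC:SIGN} give the vanishing periods $80$ and $60$; the second construction does not need $p>7$. By Theorem \ref{TH:SIGN}(3), there are infinitely many vanishing periods $4pq$ with $7<p<q$ if and only if there are infinitely many twin primes $p,p+2$ with $p\equiv3\pmod4$. We have not classified all vanishing periods.
\item Bharadwaj \cite[Section 8]{Bh} asks whether $\sum_{d\mid N,\,d>1}\pm\varphi(d)$ can vanish for odd $N$. Section \ref{SEC:U} gives many such $N$, for example $N=105$ with $\mathcal D=\{5,105\}$. By (P), it also shows that the bound $\rho(N)+1\ll N(\log\log3N)^2$ in Theorem \ref{TH:U} cannot be replaced by $o(N)$.
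\item When $B$ is fixed and $u\to\infty$, the bounds in Theorem \ref{TH:MAIN} differ by a factor of order $(\log u)^\delta$. This comes from the factor $2^{\omega(d)}$ in the definition of $\A_B(M)$. We expect that $\Phi(u)$ is the true order in this range as well, but have not proved it.
\end{itemize}

\end{document}
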